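\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\E{{\mathcal{E}}}
\def\M{{\mathcal{M}}}
\def\A{{\mathcal{A}}}
\def\Z{{\mathcal{Z}}}
\def\G{{\mathcal{G}}}
\def\cz{{\mathbb{C}}}
\def\zz{{\mathbb{Z}}}
\def\nz{{\mathbb{N}}}
\def\pz{{\mathbb{P}}}
\def\ez{{\mathbb{E}}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\dist{{\rm dist}}
\def\Ent{{\rm Ent}}
\def\Tr{{\rm Tr}}
\begin{document}
\title{Quantum breathers for lattice bosons and pinning of discrete solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that $N$ attractive bosons on $\zz^d$ form bands of bound states
whose width is exponentially small in $N$, in every dimension and for every
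mean field coupling above the classical excitation threshold. For the
Bose--Hubbard model this is the conjectured quantum counterpart of the ground
state breather. The proof includes the positivity of the Peierls--Nabarro
barrier of the discrete nonlinear Schr\"odinger equation at all these
couplings. When the classical ground state is unique up to symmetries, the
exponent is identified.
\end{abstract}
{\footnotesize{\it 2020 Mathematics subject classification}: 81V73, 81Q20, 37K60, 35Q55, 60F10}
{\footnotesize\tableofcontents}

\section{Introduction}
Localization in a homogeneous nonlinear lattice has two descriptions which
seem to contradict each other. The classical equations have periodic solutions
which stay forever near one site, the discrete breathers (see
\cite{MaAu}\cite{Aub}\cite{Wei}). The quantum problem is linear and
translation invariant, so that its bound states are Bloch waves and spread over
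the whole lattice. The two pictures agree if a breather gives rise to a band
whose width is a tunneling amplitude, exponentially small in the classical
limit.

Such \emph{quantum breathers} have been discussed since the nineties (see
\cite{Aub}\cite{FlWi}\cite{Mac}), and their existence is formulated as an
expectation in \cite{PiFl}. For a fixed number of quanta, the splitting was
computed to leading order in a small hopping in \cite{BES}\cite{SEG}. Flach
and Willis \cite{FlWi} observed that this calculation suggests exponentially
small widths for many bosons, and that the case of many bosons on many sites
was not understood. We know of no proof. The closest rigorous results concern
multiple wells in finite dimension \cite{HeSj}\cite{Sim}\cite{KlRo} and
droplets in the XXZ chain \cite{NaSt}, while general mean field theory
\cite{LNR} determines energies up to $o(N)$ only. Three obstacles appear.
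1)~The classical wells must be separated, which means that the
Peierls--Nabarro barrier does not vanish. On a weakly nonlinear chain, the
site-centered and bond-centered waves have exponentially close energies
\cite{JeWe}, so no power series decides this point. 2)~There are infinitely
many degrees of freedom, and the semiclassical approximation is wrong on the
sparsely occupied sites. 3)~A small amount of mass can be very far away, so
that the tunneling cost has no obvious continuity near a well.

The model is the Bose--Hubbard Hamiltonian
$$
H_N=-\sum_{i=1}^N\Delta_{x_i}-\frac gN\sum_{1\le i<i'\le N}\delta_{x_i,x_{i'}}\,,
\qquad g>0\,,
$$
on the symmetric functions in $\ell^2(\Lambda^N)$, where $\Lambda=\zz^d$ and
$(\Delta u)_x=\sum_{y\sim x}(u_y-u_x)$. Its classical limit $N\to\infty$ is
the discrete nonlinear Schr\"odinger equation
$i\partial_tz=-\Delta z-g|z|^2z$, with the energy
$$
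\E(u)=K(u)-\frac g2\|u\|_4^4\,,\qquad K(u)=\sum_{\la xy\ra}|u_x-u_y|^2\,,\qquad
e_g=\inf_{\|u\|=1}\E(u)\,.
$$
Here $\la xy\ra$ runs over the bonds and $\|\cdot\|$ is the norm of
$\ell^2(\Lambda)$. One has $e_g<0$ exactly when $g$ exceeds a threshold $g_c$,
which is zero for $d=1$ and positive for $d\ge2$ \cite{Wei}. A minimizer $u$
then exists and gives a breather $e^{i\omega t}u$. Let $E_N(k)$ be the lowest
energy of $H_N$ at total quasi-momentum $k\in[-\pi,\pi]^d$. For every $d\ge1$
and every $g>g_c$ we obtain the following results.
\begin{itemize}
\item The classical ground states are pinned: none of them can be moved to
one of its translates without crossing a positive energy barrier
(Theorem~\ref{th.pin}).
\item For large $N$, $E_N(k)$ is a discrete eigenvalue and
$$
e^{-CN}|k|^2\le E_N(k)-E_N(0)\le e^{-cN}|k|^2\,.
$$
All the other bands below the dissociation threshold are exponentially narrow
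as well (Theorem~\ref{th.band}). Neither uniqueness nor nondegeneracy of the
minimizers is assumed.
\item There are $N$-body states which stay condensed on the classical
breathers of a single cell during an exponentially long time
(Theorem~\ref{th.state}).
\item If the minimizer is unique up to phase and translation, the width of the
lowest band is $e^{-N(S+o(1))}$, where $S$ is given by a one-particle
variational problem (Theorem~\ref{th.exp}).
\end{itemize}
The uniqueness needed in the last item is proved here only for $g\ge13d$.
Breathers which are not ground states, and lattices which do not conserve the
number of quanta, are not treated.

Section~\ref{se.model} compares $H_N$ with the classical energy and locates
the essential spectrum. Pinning is proved in Section~\ref{se.pin}, by complex
analysis for $d=1$ and by a decimation of the lattice for $d\ge2$. The bands
and the localized states are constructed in Section~\ref{se.band}, and the
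exponent is computed in Section~\ref{se.exp}. The appendix contains the
uniqueness at strong coupling.

\section{The model and its mean field energy}
\label{se.model}
From now on $d\ge1$ and $g>g_c$ are fixed. The constants $c,C>0$ never depend
on $N$. We write $|x|$ for the $\ell^1$ norm on $\Lambda$ and
$(\tau_ju)_x=u_{x-j}$.

\subsection{Classical ground states}
Let $\M$ be the set of nonnegative minimizers of $\E$ on the unit sphere, and
let $\M'$ be the set of those with $u_0=\max_xu_x$. The next lemma is the usual
concentration-compactness argument (compare \cite{Wei}).
\begin{lem}
\label{le.comp}
(i) $\E(v)\ge e_g\|v\|^4$ whenever $\|v\|\le1$.\\
(ii) $\M'$ is compact and not empty, and for every $r>0$
\begin{equation}
\label{eq.coerc}
\inf\left\{\E(v):\ v\ge0,\ \|v\|\le1,\ \dist(v,\M)\ge r\right\}>e_g\,.
\end{equation}
(iii) Every $u\in\M$ is strictly positive and solves
\begin{equation}
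\label{eq.EL}
-\Delta u+\omega u=gu^3\,,\qquad\omega=K(u)-2e_g>0\,.
\end{equation}
Every complex minimizer equals $e^{i\theta}u$ with $u\in\M$.
\end{lem}
\proof (i) Normalize $v$ and use $\|v\|^2\ge\|v\|^4$ in the kinetic term.\\
(ii) Take $v^l\ge0$ with $\|v^l\|\le1$, $\E(v^l)\to e_g$ and
$v^l_0=\max_xv^l_x$. Since $(v^l_0)^2\ge\|v^l\|_4^4\ge-2\E(v^l)/g$, a
subsequence has a weak limit $u$ with $m=\|u\|^2>0$. The Brezis--Lieb lemma
and (i) give
$$
e_g=\E(u)+\lim\E(v^l-u)\ge e_g\left(m^2+(1-m)^2\right).
$$
As $e_g<0$, this forces $m=1$. Hence the convergence is strong and $u\in\M'$.
Both claims follow.\\
(iii) Equation \eqref{eq.EL} is the Euler--Lagrange equation. It shows that a
zero of $u$ propagates to the neighbouring sites. For a complex minimizer $z$,
the equality $K(|z|)=K(z)$ forces a constant phase.
\fin

\subsection{Occupation numbers and Bloch decomposition}
We identify the $N$-boson space with $\ell^2(\Omega_N)$, where
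$\Omega_N=\{n\in\nz^\Lambda:\sum_xn_x=N\}$. Then
$$
H_N=\sum_{\la xy\ra}(a_x-a_y)^*(a_x-a_y)-\frac g{2N}\sum_xn_x(n_x-1)\,,
\qquad\|H_N\|\le CN\,.
$$
The off-diagonal entries of $H_N$ are nonpositive, and they connect
configurations which differ by one hop of one particle. The fiber $H_N(k)$ is
the same matrix acting on the functions with
$\Psi(\tau_jn)=e^{ik\cdot j}\Psi(n)$ which are square summable on
$\Omega_N/\Lambda$. After conjugation by $\exp(ik\cdot\sum_xxn_x/N)$ it is
analytic in $k$ for the operator norm. Hence the translation invariant operator
inequalities used below hold in every fiber. Let
$E_N(k)=E_{N,1}(k)\le E_{N,2}(k)\le\cdots$ be the min-max values of $H_N(k)$.
Replacing $\Psi$ by $|\Psi|$ shows that $E_N(0)=\inf\sigma(H_N)$. Finally set
$$
v(n)=\sqrt{n/N}\,,\qquad A(\eta)=\{n\in\Omega_N:\dist(v(n),\M)>\eta\}\,.
$$
\begin{lem}
\label{le.lower}
One has $Ne_g-CN^{3/4}\le E_N(0)\le Ne_g+g/2$. For every $\eta>0$ there is
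$\delta>0$ such that
\begin{equation}
\label{eq.gap}
H_N-E_N(0)\ge2\delta N\,1_{A(\eta)}-CN^{3/4}\,.
\end{equation}
\end{lem}
\proof The upper bound comes from the trial state $u^{\otimes N}$. Put
$L=\sqrt N$ and $\tilde v_x=(\sqrt{n_x}-\sqrt L)_+/\sqrt N$. The bond operator
$h=(a_x-a_y)^*(a_x-a_y)$ commutes with $s=n_x+n_y$. Bounding the hopping matrix
by its row sums gives
$$
h\ge s-\sqrt{n_y(n_x+1)}-\sqrt{n_x(n_y+1)}\ge(\sqrt{n_x}-\sqrt{n_y})^2-\sqrt{2s}\,.
$$
We use this inequality where $s>L$. Where $s\le L$ we use $h\ge0$ and
$\tilde v_x=\tilde v_y=0$. In both cases
$h\ge N(\tilde v_x-\tilde v_y)^2-s\sqrt{2/L}$. Moreover
$\|v\|_4^4-\|\tilde v\|_4^4\le4\sqrt{L/N}$. Summing over the bonds yields
$$
H_N\ge N\E(\tilde v(n))-CN^{3/4}\,,
$$
where the right-hand side is a multiplication operator. With
$r=\dist(\tilde v,\M)$, the inequality $0\le\tilde v\le v$ implies
$\|v-\tilde v\|^2\le1-\|\tilde v\|^2\le2r$. Thus
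$\dist(v,\M)\le r+\sqrt{2r}$, and Lemma~\ref{le.comp} gives the result.
\fin

\subsection{Binding}
Let ${\sf E}(M)$ be the infimum of the energy of $M$ particles with the pair
coupling $g/N$, so that ${\sf E}(0)={\sf E}(1)=0$. The kinetic energy is convex
in $|\Psi|^2$. Hence this infimum is the same with or without Bose symmetry,
and ${\sf E}(N)=E_N(0)$. We call $\Sigma_N={\sf E}(N-1)$ the dissociation
threshold.
\begin{prop}
\label{pr.bind}
For every $k$, $\inf\sigma_{\rm ess}(H_N(k))\ge\Sigma_N$. Moreover
$$
|e_g|-\frac g{2N}\le\Sigma_N-E_N(0)\le g\,.
$$
\end{prop}
\proof We first show that ${\sf E}$ is concave. Let $f(X,y)\ge0$ be a unit
vector, with $X\in\Lambda^{M-1}$ and $y\in\Lambda$. Define the unit vectors
$$
p(X)=\|f(X,\cdot)\|\,,\qquad\Psi(X,y,y')=f(X,y)f(X,y')/p(X)\,,
$$
with $\Psi=0$ where $p=0$. For neighbouring $X,X'$ write $p=p(X)$, $p'=p(X')$
and $\la f(X,\cdot),f(X',\cdot)\ra=pp'\theta$. This bond contributes
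$$
(p-p')^2+2pp'(1-\theta^2)\,,\qquad(p-p')^2+2pp'(1-\theta)\,,\qquad(p-p')^2
$$
to the kinetic energies of $\Psi$, $f$ and $p$ respectively, and
$1-\theta^2\le2(1-\theta)$. The interaction inside $X$ is the same in the three
states. In $\Psi$, each of $y,y'$ has the same kinetic energy and the same
interaction with $X$ as $y$ has in $f$. The interaction between $y$ and $y'$
is nonpositive. Therefore
$\la\Psi,H\Psi\ra\le2\la f,Hf\ra-\la p,Hp\ra$, which gives
${\sf E}(M+1)\le2{\sf E}(M)-{\sf E}(M-1)$.

By concavity, ${\sf E}(M)+{\sf E}(N-M)\ge\Sigma_N$ for $1\le M\le N-1$, and
$\Sigma_N\ge(1-1/N){\sf E}(N)$. With Lemma~\ref{le.lower} this gives the lower
bound on $\Sigma_N-E_N(0)$. The upper bound holds because the interaction of
one particle with all the others is at least $-g$.

Now fix $N$ and take a translation invariant Ruelle--Simon partition
$J_0^2+\sum_aJ_a^2=1$ of $\Lambda^N$ at scale $R$ (see
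\cite[Chapter~3]{CFKS}). The index $a$ runs over the splittings into two
nonempty groups of particles, which share no site on the support of $J_a$. The
support of $J_0$ is finite modulo translations, and all these functions are
$O(1/R)$-Lipschitz. The IMS formula gives, in each fiber,
$$
H_N(k)\ge J_0H_N(k)J_0+\Sigma_N(1-J_0^2)-O(R^{-2})\,.
$$
Since $J_0$ has finite rank there, it remains to let $R\to\infty$.
\fin

For large $N$ it follows that $E_N(0)$ is a discrete eigenvalue of $H_N(0)$.
By the Perron--Frobenius argument it is simple, with a strictly positive
eigenfunction that we denote by $\psi$.

\section{Pinning of the classical ground states}
\label{se.pin}
This section is purely classical. It excludes a continuous family of ground
states sliding along the lattice.
\begin{thm}
\label{th.pin}
For every $d\ge1$ and $g>g_c$ there are a compact set $\M_0$ and a number
$r_0>0$ such that
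$$
\M=\bigcup_{j\in\Lambda}\tau_j\M_0\,,\qquad
\dist(\M_0,\tau_j\M_0)\ge r_0\quad\text{for }j\ne0\,.
$$
For $d=1$ the set $\M_0$ is finite. There is $b>0$ such that every continuous
path in the unit sphere, from a minimizer to one of its nontrivial translates,
reaches the energy $e_g+b$.
\end{thm}

\subsection{The chain}
For $d=1$ put $w=\sqrt g\,u$ and $2+\omega=a=\lambda+\lambda^{-1}$ with
$\lambda>1$. Equation \eqref{eq.EL} and the normalization become
\begin{equation}
\label{eq.rec}
w_{x+1}+w_{x-1}=(a-w_x^2)w_x\,,\qquad\sum_xw_x^2=g\,.
\end{equation}
At fixed $\lambda$, a curve of decaying solutions is excluded by Liouville's
theorem, an argument due to Ushiki \cite{Ush}. In our problem the mass is
fixed, and $\lambda$ could vary along the curve. We therefore study
\eqref{eq.rec} for complex $w$ and complex $\lambda$.
\begin{lem}
\label{le.bounded}
If $a\in\cz$ and $w\in\ell^2(\zz;\cz)$ solve \eqref{eq.rec}, then
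$|a|\le\max(20,g+4)$.
\end{lem}
\proof Assume $|a|\ge20$. At a site where $|w_x|$ is maximal one has
$|a-w_x^2|\le2$, so that $|a|-2\le\|w\|_\infty^2\le|a|+2$. Call $x$ large if
$|w_x|^2\ge|a|/2$, and let $l\ge1$ be the number of large sites. At a large
site, $|a-w_x^2|\le2\|w\|_\infty/|w_x|\le3$. At any other site,
$|w_x|\le2(|w_{x+1}|+|w_{x-1}|)/|a|$. Hence the sum $s$ of $|w_x|^2$ over the
other sites satisfies $s\le16|a|^{-2}(s+l(|a|+2))$, which gives $s\le l$. Thus
$|g-la|\le4l$ and $g\ge|a|-4$.
\fin

For $|\lambda|>1$ let $U_\lambda(z)=z+\sum_{l\ge2}c_lz^l$ solve
\begin{equation}
\label{eq.U}
U_\lambda(\lambda z)+U_\lambda(z/\lambda)=(\lambda+\lambda^{-1})U_\lambda(z)-U_\lambda(z)^3\,.
\end{equation}
The coefficients are determined by $c_1=1$ and
$(\lambda^l-\lambda)(1-\lambda^{-l-1})c_l=-\sum_{l_1+l_2+l_3=l}c_{l_1}c_{l_2}c_{l_3}$.
The factor on the left is bounded away from zero for $l\ge2$, locally
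uniformly in $\lambda$. By the method of majorants the series converges near
$z=0$. Equation \eqref{eq.U} then extends it to a holomorphic function on
$\{|\lambda|>1\}\times\cz$.

Let $\Z$ be the analytic subset of $\{|\lambda|>1\}\times\cz^2$ defined by
$$
U_\lambda(z)=U_\lambda(z')\,,\quad U_\lambda(\lambda z)=U_\lambda(z'/\lambda)\,,\quad
\sum_{x\le0}U_\lambda(\lambda^xz)^2+\sum_{x\ge1}U_\lambda(\lambda^{-x}z')^2=g\,.
$$
At a point $(\lambda,z,z')\in\Z$, the sequences $U_\lambda(\lambda^xz)$ and
$U_\lambda(\lambda^{-x}z')$ solve the same recurrence and agree for $x=0,1$.
They are therefore equal, and define an $\ell^2$ solution of \eqref{eq.rec}.
In particular $zz'\ne0$ on $\Z$, and the shift
$(\lambda,z,z')\mapsto(\lambda,\lambda z,z'/\lambda)$ preserves $\Z$. By
Lemma~\ref{le.bounded} there is $R$ such that $|\lambda|\le R$ on $\Z$.
\begin{prop}
\label{pr.discrete}
The set $\Z$ is discrete. Consequently $\M'$ is finite for $d=1$.
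\end{prop}
\proof Suppose that the set $\Gamma$ of non-isolated points of $\Z$ contains a
point $(\lambda_0,z_0,z_0')$. This set is closed and invariant under the shift.
Through each non-isolated point of an analytic set passes a nonconstant
holomorphic disc contained in that set (see \cite{Chi}). Such a disc lies in
$\Gamma$.

Fix $1<r<|\lambda_0|$ and put $\Gamma_r=\Gamma\cap\{|\lambda|\ge r\}$. Every
orbit of the shift contains a point with $R^{-1}\le|z/z'|\le R$. Hence each set
$\Gamma_r\cap\{|zz'|\le C\}$ is compact modulo the shift, and
$|zz'|\ge c>0$ on $\Gamma_r$. As in Hartogs' continuity argument, consider
$$
\varphi=\frac{\lambda^l}{zz'}\,,\qquad\text{with $l$ so large that}\quad
\frac{|\lambda_0|^l}{|z_0z_0'|}>\frac{r^l}c\,.
$$
Then $|\varphi|$ attains its maximum on $\Gamma_r$. The set of maximum points
is compact modulo the shift and does not meet $\{|\lambda|=r\}$. Choose a
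maximum point with the largest $|\lambda|$, and a small nonconstant holomorphic
disc in $\Gamma_r$ centered there. By the maximum principle $\varphi$ is
constant on the disc. So the disc consists of maximum points, and a second
application shows that $\lambda$ is constant on it. Therefore $zz'$ equals a
constant $\zeta$, while $z$ is not constant. We obtain
$U_\lambda(z)=U_\lambda(\zeta/z)$ on an open set, hence for all $z\ne0$. The
entire function $U_\lambda$ then tends to zero at infinity, which contradicts
$U_\lambda'(0)=1$.

Let now $u\in\M'$ and $w=\sqrt g\,u$. The origin is a hyperbolic fixed point of
the map $(p,q)\mapsto(q,(a-q^2)q-p)$, and
$z\mapsto(U_\lambda(z),U_\lambda(\lambda z))$ parametrizes its unstable
manifold. Since $w$ decays at both ends,
$w_x=U_\lambda(\lambda^xz)=U_\lambda(\lambda^{-x}z')$ for a point of $\Z$,
which determines $u$. By compactness of $\M'$, the tails of $w$ are uniformly
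small and $\lambda$ stays in a compact subset of $(1,\infty)$. Thus
$z=\lambda^{-x}U_\lambda^{-1}(w_x)$, with the local inverse at $0$, for one
fixed very negative $x$. The same holds for $z'$ at the other end. So the
compact set $\M'$ is mapped continuously and injectively into the discrete set
$\Z$.
\fin

\subsection{Higher dimensions}
\begin{prop}
\label{pr.peak}
For $d\ge2$, every $u\in\M$ attains its maximum at exactly one site.
\end{prop}
\proof Suppose that $p\ne p'$ are two maximum points. After a translation and a
permutation of the axes, and exchanging them if needed, $p_1\le0<p_1'$. Let
$\sigma x=(1-x_1,x_2,\ldots,x_d)$, $\Lambda_+=\{x_1\ge1\}$, and
$\phi=u-u\circ\sigma$ on $\Lambda_+$.

\noindent Step~1: $u=u\circ\sigma$. We use polarization (see \cite{BrSo}).
Define $\tilde u=\max(u,u\circ\sigma)$ on $\Lambda_+$ and
$\tilde u=\min(u,u\circ\sigma)$ elsewhere. This preserves the $\ell^2$ and
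$\ell^4$ norms, and
$$
K(u)-K(\tilde u)=\sum_{\la xy\ra\subset\Lambda_+}\left(|\phi_x\phi_y|-\phi_x\phi_y\right).
$$
Hence $\tilde u\in\M$, and $\phi_x\phi_y\ge0$ on every bond of $\Lambda_+$. If
$\phi_x=0$, the difference of the equations \eqref{eq.EL} for $\tilde u$ at $x$
and $\sigma x$ reads $\sum_{y\sim x,\,y\in\Lambda_+}|\phi_y|=0$. So either
$\phi\equiv0$, or $\phi$ has a strict constant sign. The second case is
excluded by $\phi_{p'}\ge0\ge\phi_{\sigma p}$.

\noindent Step~2: decimation. Split $u$ according to the parity of $x_1+x_2$,
and regard each part as a function on $\zz^d$:
$$
u^+_y=u_{(y_1+y_2,\,y_1-y_2,\,y_3,\ldots,y_d)}\,,\qquad
u^-_y=u_{(y_1+y_2+1,\,y_1-y_2,\,y_3,\ldots,y_d)}\,.
$$
The reflection $\sigma$ exchanges the parities, so $\|u^\pm\|^2=1/2$. In the
first two directions, the bonds of $u^\pm$ are the diagonals of the unit squares
parallel to the $(x_1,x_2)$ plane. For the values
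$\alpha_1,\ldots,\alpha_4$ around a square,
$$
(\alpha_1-\alpha_3)^2+(\alpha_2-\alpha_4)^2\le
(\alpha_1-\alpha_2)^2+(\alpha_2-\alpha_3)^2+(\alpha_3-\alpha_4)^2+(\alpha_4-\alpha_1)^2\,,
$$
and each side belongs to two such squares. The bonds in the other directions
are unchanged. Hence $K(u^+)+K(u^-)\le2K(u)$, and
$$
2e_g\le\E(\sqrt2\,u^+)+\E(\sqrt2\,u^-)\le4\E(u)=4e_g\,.
$$
This contradicts $e_g<0$.
\fin

\noindent\textbf{Proof of Theorem~\ref{th.pin}.} For $d=1$ let $\M_0$ contain
one element of $\M'$ from each translation orbit. For $d\ge2$ let $\M_0=\M'$.
By Propositions~\ref{pr.discrete} and~\ref{pr.peak}, the sets $\tau_j\M_0$ are
compact and disjoint. Their distance to $\M_0$ tends to $\sqrt2$ as
$|j|\to\infty$, which gives $r_0>0$. Along a path $v$ as in the statement,
$\dist(|v|,\M)$ must reach $r_0/3$. We conclude with $\E(v)\ge\E(|v|)$ and
\eqref{eq.coerc}.
\fin

\section{Quantum breathers}
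\label{se.band}
We now turn the classical barrier into spectral information.
\begin{thm}
\label{th.band}
Let $d\ge1$ and $g>g_c$. There are $c,C>0$ such that the following holds for
large $N$.\\
(i) For every $k\in[-\pi,\pi]^d$,
$$
e^{-CN}|k|^2\le E_N(k)-E_N(0)\le e^{-cN}|k|^2\,.
$$
(ii) $E_N(k)$ is a discrete eigenvalue of $H_N(k)$, at distance at least
$|e_g|/2$ from the essential spectrum.\\
(iii) Every band with $\min_kE_{N,i}(k)<\Sigma_N$ satisfies
$\max_kE_{N,i}(k)-\min_kE_{N,i}(k)\le e^{-cN}$.
\end{thm}
The relation with the classical breathers is expressed through the reduced
density matrices, normalized to have trace one.
\begin{thm}
\label{th.state}
There are $c>0$ and unit vectors $\Phi_N\in\ell^2(\Omega_N)$, with
$\|(H_N-E_N(0))\Phi_N\|\le e^{-cN}$ for large $N$, which have the following
property. Let $\gamma_N^{(p)}(t)$ be the $p$-particle density matrix of
$e^{-itH_N}\Phi_N$. Every subsequence has a further subsequence along which,
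for some probability measure $\nu$ on $\M_0$ and all $p\ge1$,
$$
\sup_{|t|\le e^{cN/2}}\Tr\left|\gamma_N^{(p)}(t)-
\int_{\M_0}|u^{\otimes p}\ra\la u^{\otimes p}|\,d\nu(u)\right|\longrightarrow0\,.
$$
\end{thm}
The proofs rest on two estimates, one in each direction.

\subsection{Reduction to the wells}
Fix $0<\eta\le\min(r_0,1)/10$ and define
$$
B_j=B_j(\eta)=\{n\in\Omega_N:\dist(v(n),\tau_j\M_0)\le\eta\}\,,\qquad
B=\bigcup_jB_j\,,\qquad A=A(\eta)=\Omega_N\setminus B\,.
$$
Let $H_A,H_B,H_{AB},H_{BA}$ be the corresponding blocks of $H_N$. For large $N$
and $E_N(0)\le E\le E_N(0)+g+1$, the inequality \eqref{eq.gap} gives
$\delta N\le H_A-E\le CN$. For such $E$ put
$X(E)=H_{BA}(H_A-E)^{-1}H_{AB}$, and let $T_j(E)$ be the operator on
$\ell^2(B_0)$ with the entries $X(E)(n,\tau_jn')$. It is real and
$T_j^*=T_{-j}$. It plays the role of the interaction matrix of \cite{HeSj}.
\begin{lem}
\label{le.T}
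There is $c>0$, depending on $\eta$, such that going from $B_0$ to $B_j$ takes
at least $cN|j|$ hops. For $j\ne0$, large $N$ and $E$ as above,
$\|T_j(E)\|\le e^{-cN|j|}$.
\end{lem}
\proof For $n\in B_0$ and $n'\in B_j$ with $j\neq0$,
$\|n-n'\|_1\ge N\|v(n)-v(n')\|^2\ge N(r_0-2\eta)^2$. One hop changes $n$ by $2$
in this norm, which settles the case of bounded $j$. Next choose $R$ with
$\sum_{|x|\le R}u_x^2\ge9/10$ on $\M_0$. A configuration of $B_j$ has at least
$2N/3$ particles within distance $R$ of $j$. So at least $N/3$ particles must
travel a distance $|j|-2R$, which settles the case of large $j$.

In the series
$$
(H_A-E)^{-1}=\frac1{CN}\sum_{l\ge0}\Big(1-\frac{H_A-E}{CN}\Big)^l
$$
the $l$-th power has norm at most $(1-\delta/C)^l$ and makes at most $l$ hops.
Only the terms with $l\ge cN|j|-2$ contribute to $T_j$. The bound follows,
with a smaller $c$.
\fin

In particular, distinct wells are not adjacent. The Schur complement of
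$H_N(k)-E$ on the wells is therefore the operator on $\ell^2(B_0)$
$$
F_k(E)=H_{B_0}-E-\sum_je^{ik\cdot j}T_j(E)\,.
$$
Completing the square shows that $\la f,F_k(E)f\ra$ is the minimum of the form
of $H_N(k)-E$ over the Bloch functions equal to $f$ on $B_0$. It also shows
that the two operators have negative subspaces of the same dimension. Moreover
$F_k(E')\le F_k(E)-(E'-E)$ for $E'\ge E$.

Let $\psi_0$ be the restriction of $\psi$ to $B_0$. Then
$F_0(E_N(0))\psi_0=0$, so that
$\la\psi_0,F_k(E_N(0))\psi_0\ra=\sum_{j}(1-\cos k\cdot j)\la\psi_0,T_j\psi_0\ra$.
The minimizing extension of $\psi_0$ has norm at least $\|\psi_0\|$. We
conclude that
\begin{equation}
\label{eq.up}
E_N(k)-E_N(0)\le\sum_{j\ne0}(1-\cos k\cdot j)\,\|T_j(E_N(0))\|\,.
\end{equation}

\subsection{A lower bound for the dispersion}
Let $\pz_x$ be the law of the random walk with generator $\Delta$ started at
$x$. Its transition probability satisfies
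\begin{equation}
\label{eq.pt}
p_t(x)\ge e^{-2dt}\frac{t^{|x|}}{|x|!}\,,\qquad\text{hence}\quad
-\log p_t(x)\le2dt+C_t|x|^2\,.
\end{equation}
Let $q_t(n,n')\ge0$ be the kernel of $e^{-t(H_N-E_N(0))}$. Denote by $n(s)$ the
occupation numbers of $N$ independent walks. Since $n$ and $\tau_jn$ have the
same number of labellings, the Feynman--Kac formula reads
\begin{equation}
\label{eq.FK}
q_t(n,\tau_jn)=e^{tE_N(0)}\,\ez_n\Big[e^{\int_0^tV_sds}\,;\,n(t)=\tau_jn\Big]\,,
\qquad V_s=\frac{gN}2\Big\|\frac{n(s)}N\Big\|^2-\frac g2\ge0\,.
\end{equation}
\begin{lem}
\label{le.down}
If $\Psi_k$ is a normalized eigenfunction of $H_N(k)$ for $E_N(k)$, then for
all $t>0$ and $j\in\Lambda$
$$
t\left(E_N(k)-E_N(0)\right)\ge(1-\cos k\cdot j)\sum_{n\in\Omega_N/\Lambda}
|\Psi_k(n)|^2\,q_t(n,\tau_jn)\,.
$$
\end{lem}
\proof Put $f=\Psi_k/\psi$. The kernel $q_t$ is symmetric and translation
invariant, and $\sum_{n'}q_t(n,n')\psi(n')=\psi(n)$. Hence
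$$
1-e^{-t(E_N(k)-E_N(0))}=\frac12\sum_{n\in\Omega_N/\Lambda}\ \sum_{n'\in\Omega_N}
q_t(n,n')\psi(n)\psi(n')|f(n)-f(n')|^2\,.
$$
Keep only the terms $n'=\tau_jn$, and use $1-e^{-s}\le s$.
\fin

\subsection{Bands and localized states}
\noindent\textbf{Proof of Theorem~\ref{th.band}.} The upper bound in (i)
follows from \eqref{eq.up} and Lemma~\ref{le.T}. Together with
Proposition~\ref{pr.bind} it gives (ii). For the lower bound take $t=1$ and
$|j|=1$ in Lemma~\ref{le.down}, and require in \eqref{eq.FK} that every walk
moves by $j$. Since $E_N(0)\ge-gN/2$, we get
$q_1(n,\tau_jn)\ge e^{-N(2d+g/2)}$ for all $n$. It remains to choose the
direction $j$ in which $k$ has its largest component.

For (iii), let $\varepsilon$ be the supremum of $2\sum_{j\ne0}\|T_j(E)\|$ over
the admissible $E$. It is exponentially small. Let $k_*$ minimize $E_{N,i}$,
and take $E$ slightly above $E_{N,i}(k_*)$. Since $\Sigma_N\le E_N(0)+g$, both
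$E$ and $E+\varepsilon$ are admissible. For every $k$,
$$
F_k(E+\varepsilon)\le F_k(E)-\varepsilon\le F_{k_*}(E)\,.
$$
The last operator is negative on a subspace of dimension $i$. Hence
$E_{N,i}(k)\le E+\varepsilon$.
\fin

\noindent\textbf{Proof of Theorem~\ref{th.state}.} Extend $\psi_0$ by zero and
put $\Phi=\psi_0-(H_A-E_N(0))^{-1}H_{AB}\psi_0$. The vector $(H_N-E_N(0))\Phi$
vanishes on $A$. It equals $\sum_{j\ne0}T_j\psi_0$ on $B_0$, and it has norm
$\|T_{-j}\psi_0\|$ on $B_j$ for $j\ne0$. Since $\|\Phi\|\ge\|\psi_0\|$,
Lemma~\ref{le.T} shows that $\Phi_N=\Phi/\|\Phi\|$ satisfies the first claim.
It follows that
$\|e^{-itH_N}\Phi_N-e^{-itE_N(0)}\Phi_N\|\le|t|e^{-cN}$, so we may take $t=0$.

The vector $\Phi_N$ is supported in $B_0\cup A$. By \eqref{eq.gap}, used with
arbitrarily small radii, $\dist(v(n),\M_0)$ tends to zero in probability under
$|\Phi_N|^2$. Along a subsequence, the law of $v(n)$ therefore converges to a
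probability measure $\nu$ on $\M_0$.

We now use the Wigner measures of Ammari and Nier
\cite[Theorem~6.2 and Corollary~6.14]{AmNi} (see also \cite{LNR}). For any
sequence of normalized $N$-boson states there are a subsequence and a Borel
probability measure $\mu$ on $\ell^2(\Lambda)$ such that
$$
\Tr[\gamma_N^{(p)}b]\longrightarrow\int\la z^{\otimes p},b\,z^{\otimes p}\ra\,d\mu(z)
$$
for every $p$ and every compact operator $b$. The diagonal entries give
$\int\prod_i|z_{x_i}|^2d\mu=\int\prod_iu_{x_i}^2d\nu$. Summing over the sites,
we find $\int\|z\|^{2p}d\mu=1$ for all $p$. Hence $\mu$ is carried by the unit
sphere, and $|z|$ has the law $\nu$. No trace is lost, so $\gamma_N^{(p)}$
converges in trace norm. The kinetic and interaction operators are bounded, and
thus $\int\E\,d\mu=\lim\la\Phi_N,H_N\Phi_N\ra/N=e_g$. By
Lemma~\ref{le.comp}~(iii), $z=e^{i\theta}|z|$ for $\mu$-almost every $z$.
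\fin

\begin{remark}
Conjugation by $(-1)^{\sum_i|x_i|}$ turns $H_N$ with coupling $-g$ into
$4dN-H_N$ with coupling $g$. The results thus hold for repulsive bosons at the
top of the spectrum, with $k$ shifted by $N(\pi,\ldots,\pi)$.
\end{remark}

\section{The tunneling exponent}
\label{se.exp}
In this section we assume that $\M_0=\{u\}$. This holds for $g\ge13d$ by
Lemma~\ref{le.unique}.

Let $Q$ be a probability law of paths $(X_s)_{s_0\le s\le s_1}$ in $\Lambda$,
with marginals $Q_s$. Write $\Ent(\cdot|\cdot)$ for the relative entropy and set
$$
h^+(Q)=\Ent\Big(Q\,\Big|\,\sum_xQ_{s_0}(x)\pz_x\Big)\,,\qquad
I(Q)=h^+(Q)-\int_{s_0}^{s_1}\Big(\frac g2\|Q_s\|^2+e_g\Big)ds\,.
$$
\begin{definition}
The tunneling action $S$ is the infimum of $I(Q)$ over all $t>0$, all $j\ne0$
and all path laws on $[0,t]$ with $Q_0=u^2$ and $Q_t=\tau_ju^2$.
\end{definition}
This is an entropic form of the Agmon distance between two wells \cite{Sim}.
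It resembles the mean field Schr\"odinger problem of \cite{BCGL}. Conditioning
the walk on $X_t-X_0=j$ shows that $S<\infty$.
\begin{thm}
\label{th.exp}
Assume $\M_0=\{u\}$, and let $W_N=\max_kE_N(k)-E_N(0)$ be the width of the
lowest band. Then $0<S<\infty$ and
$$
\lim_{N\to\infty}\frac1N\log W_N=-S\,.
$$
\end{thm}
Several lemmas precede the proof. They use freely the chain rule and the
convexity of the relative entropy, its superadditivity for a product reference
measure, and the inequality $\ez_Q[f]\le\Ent(Q|P)+\log\ez_P[e^f]$.

\subsection{The action near the wells}
The first lemma says that an excess of mass far from the well costs energy.
\begin{lem}
\label{le.tail}
There are $\eta_0>0$ and a function $\beta_x=Ce^{-\kappa|x|}$, with
$\kappa>0$, such that
$$
\frac{|e_g|}2\|(v-\beta)_+\|^2\le\E(v)-e_g
$$
for all unit vectors $v\ge0$ with $\|v-u\|\le\eta_0$. In particular
$u\le\beta$.
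\end{lem}
\proof Put $\alpha=|e_g|$ and choose $\kappa$ with
$2d(e^\kappa-1)\le\alpha/2$, so that $\Delta\beta\le\alpha\beta/2$. For small
$\eta_0$ one has $gv_x^2\le\alpha/2$ outside a fixed finite set. Choose $C$
such that $\beta\ge1$ on that set. Write $v=w+f$ with $w=\min(v,\beta)$, and put
$m=1-\|w\|^2=2\la f,w\ra+\|f\|^2$. On the support of $f$ we have $w=\beta$,
$\Delta w\le\Delta\beta$ and $gv^2\le\alpha/2$. Therefore
$$
K(v)\ge K(w)-\alpha\la f,w\ra\,,\qquad
\frac g2\left(\|v\|_4^4-\|w\|_4^4\right)\le\frac\alpha2m\,.
$$
Also $\E(w)\ge e_g\|w\|^2=e_g+\alpha m$ by Lemma~\ref{le.comp}. These three
inequalities give the claim.
\fin

Let $h^-(Q)$ be the value of $h^+$ on the time reversal of $Q$. Let $\A(Q)$ be
defined like $I(Q)$, with $(h^++h^-)/2$ in place of $h^+$.
\begin{lem}
\label{le.action}
One has $\A(Q)\ge\int(\E(\sqrt{Q_s})-e_g)\,ds\ge0$. Restricting $Q$ to a
smaller time interval does not increase $\A$.
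\end{lem}
\proof We may assume $h^\pm(Q)<\infty$. Let $c_s(x,y)=-c_s(y,x)$ be bounded,
and let $J$ be the sum of $c_s(X_{s-},X_s)$ over the jumps. The exponential of
$J-\int\sum_{y\sim X_s}(e^{c_s(X_s,y)}-1)\,ds$ has mean one under each $\pz_x$.
Time reversal changes the sign of $J$. Hence
$$
h^\pm(Q)\ge\pm\ez_Q[J]+\int\sum_x\sum_{y\sim x}Q_s(x)\big(1-e^{c_s(x,y)}\big)ds\,.
$$
Average the two inequalities, take
$e^{2c_s(x,y)}=(Q_s(y)+\varepsilon)/(Q_s(x)+\varepsilon)$, and let
$\varepsilon\to0$. Dominated convergence gives
$(h^++h^-)/2\ge\int K(\sqrt{Q_s})\,ds$, which is the first claim. By the chain
rule and convexity, $h^\pm$ are superadditive with respect to the time
interval. So is $\A$, and it is nonnegative.
\fin

Let $S(\eta)$ be the infimum of $\A(Q)$ over all $t>0$, all $j\ne0$ and all
path laws on $[0,t]$ with $\|\sqrt{Q_0}-u\|\le\eta$ and
$\|\sqrt{Q_t}-\tau_ju\|\le\eta$.
\begin{lem}
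\label{le.lsc}
$\liminf_{\eta\to0}S(\eta)\ge S$.
\end{lem}
\proof Consider a sequence of laws $Q$, admissible for radii $\eta\to0$, with
$\A(Q)\le S$. We show that $S\le\A(Q)+o(1)$ along it.

\noindent Step~1: choice of a time interval. The entropy of $Q$ is finite, so
there are no jumps at fixed times. Thus $s\mapsto\sqrt{Q_s}$ is continuous, and
so is $D(s)=\E(\sqrt{Q_s})-e_g$. At the two endpoints $D\le C\eta$. Let
$\ell(\theta)$ be the measure of $\{s:D(s)>\theta\}$. By
Lemma~\ref{le.action}, $\int_0^\infty\ell(\theta)\,d\theta\le S$. Hence there is
$\theta\in[C\eta,\sqrt\eta]$ with
$$
\theta\,\ell(\theta)=O(1/|\log\eta|)=o(1)\,.
$$
By \eqref{eq.coerc}, $D(s)\le\theta$ implies that $\sqrt{Q_s}$ is within $o(1)$
of a translate of $u$. Let $s_0$ be the last time at which $D\le\theta$ and
this translate is $u$. Let $s_1>s_0$ be the next time at which $D\le\theta$.
The translates at $s_0$ and $s_1$ are different, and
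$s_1-s_0\le\ell(\theta)$.

Restrict $Q$ to $[s_0,s_1]$, reverse the time if $h^-<h^+$, and translate in
space. We get a law $Q'$ with $I(Q')\le\A(Q)$. Its end marginals are within
$o(1)$ of $u^2$ and $\tau_ju^2$ in $\ell^1$, for some $j\ne0$, and they satisfy
$D\le\theta$. Note also that $h^+(Q')\le S+g\ell(\theta)/2$.

\noindent Step~2: removal of the distant mass. Let $G$ be the event
$$
Q'_{s_0}(X_{s_0})\le4\beta_{X_{s_0}}^2\quad\text{and}\quad
Q'_{s_1}(X_{s_1})\le4\beta_{X_{s_1}-j}^2\,.
$$
Where $v>2\beta$ one has $v\le2(v-\beta)$. So Lemma~\ref{le.tail} gives
$p=Q'(G^c)\le C\theta$. Put $Q''=Q'(\cdot|G)$. The chain rule and the concavity
of the binary entropy give
$$
(1-p)\,h^+(Q'')\le h^+(Q')-p\log p-(1-p)\log(1-p)\,.
$$
Moreover $\|Q''_s-Q'_s\|_1\le2p$ for all $s$. Since $p(1+\ell(\theta))=o(1)$,
we obtain $I(Q'')\le I(Q')+o(1)$. The initial marginal $\nu$ of $Q''$ satisfies
$\nu\le8\beta^2$ and tends to $u^2$. By dominated convergence,
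$\sum_x|x|^2|\nu_x-u_x^2|\to0$. The same holds at the final time, after
translation by $j$.

\noindent Step~3: connection to the wells. Take a coupling $\pi$ of $u^2$ and
$\nu$ which leaves their common mass in place. Then
$\sum\pi(x,y)|x-y|^2\le2\sum|x|^2|\nu_x-u_x^2|\to0$. Fix $\sigma>0$ and mix the
random walk bridges of duration $\sigma$ according to $\pi$. By \eqref{eq.pt},
the resulting law has
$$
h^+\le-\sum\pi(x,y)\log p_\sigma(y-x)\le2d\sigma+o(1)\,.
$$
Do the same at the final time. Concatenate the three laws, independently given
the positions at the junctions. The entropies $h^+$ add up, and the result is
admissible in the definition of $S$. Thus
$S\le\A(Q)+2(2d+|e_g|)\sigma+o(1)$, where $\sigma$ is arbitrary.
\fin

\subsection{Estimates on the $N$-body semigroup}
\begin{lem}
\label{le.ldup}
For fixed $\eta$ and $t_*$, for large $N$, and for all $j\ne0$ and
$0<t\le t_*$,
$$
\big\|1_{B_j(2\eta)}\,e^{-t(H_N-Ne_g)}\,1_{B_0(2\eta)}\big\|\le
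\exp\big(-(N-\sqrt N)S(3\eta)+Ct_*\sqrt N\big)\,.
$$
\end{lem}
\proof The kernel is nonnegative. So it suffices to bound
$Z=\la f',e^{-tH_N}f\ra$ for symmetric unit vectors $f,f'\ge0$ on $\Lambda^N$,
with finite supports in $B_0(2\eta)$ and $B_j(2\eta)$. Let ${\bf X}$ denote $N$
paths, and consider the exchangeable probability law
$$
d{\bf Q}=Z^{-1}f({\bf X}_0)f'({\bf X}_t)\,e^{\int_0^tV_sds}
\sum_{{\bf x}\in\Lambda^N}d(\pz_{x_1}\otimes\cdots\otimes\pz_{x_N})\,.
$$
Expectations below refer to ${\bf Q}$. The reference measure is invariant under
time reversal. Jensen's inequality gives
$\ez\log(f^2/{\bf Q}_0)({\bf X}_0)\le0$, and likewise at time $t$. Computing
the two entropies, we find
\begin{equation}
\label{eq.logZ}
\log Z\le\ez\int_0^tV_s\,ds-\frac12\big(h^+({\bf Q})+h^-({\bf Q})\big)\,.
\end{equation}

We remove the correlations by conditioning on a few particles, a device
familiar from \cite{RaTa}. Let $m=\lfloor\sqrt N\rfloor$, let $\G$ be generated
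by the first $m$ paths, and let $Q$ be the conditional law of any other path
given $\G$. The chain rule, superadditivity and convexity give
\begin{equation}
\label{eq.super}
h^+({\bf Q})\ge\sum_{i>m}\ez\,\Ent\big({\rm Law}(X^i|{\bf X}_0,\G)\,\big|\,\pz_{X^i_0}\big)
\ge(N-m)\,\ez\,h^+(Q)\,.
\end{equation}
The same holds for $h^-$.

Fix $s$. Let $\rho''$ and $\rho'$ be the empirical measures at time $s$ of the
first $m$ particles and of the others, and put
$\chi={\bf Q}(X^1_s=X^2_s)$. Exchangeability gives
$$
\ez V_s=\frac g2(N-1)\chi\,,\qquad\chi\le\ez\|\rho'\|^2\,,\qquad
\ez\|\rho'-\rho''\|^2=(1-\chi)\Big(\frac1m+\frac1{N-m}\Big)\le\frac2m\,.
$$
Now $Q_s=\ez[\rho'|\G]$, while $\rho''$ is $\G$-measurable. Hence
$\ez\|\rho'\|^2\le\ez\|Q_s\|^2+2/m$. Inserting this and \eqref{eq.super} in
\eqref{eq.logZ} yields
$$
\log Z+tNe_g\le-(N-m)\,\ez\,\A(Q)+Ct\sqrt N\,.
$$

It remains to check the end marginals of $Q$. For a probability vector $\rho$,
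$\|\sqrt\rho-u\|^2=2-2\sum_xu_x\sqrt{\rho_x}$ is convex in $\rho$. So
$\rho=\ez[n(0)/N|\G]$ satisfies $\|\sqrt\rho-u\|\le2\eta$. Since
$\|\rho-Q_0\|_1\le2m/N$, we get $\|\sqrt{Q_0}-u\|\le3\eta$ for large $N$. The
same argument applies at time $t$. Therefore $\A(Q)\ge S(3\eta)$ almost surely.
\fin

\begin{lem}
\label{le.lddown}
Let $Q$ be a path law on $[0,t]$ with $Q_0=u^2$, $Q_t=\tau_ju^2$ and
$I(Q)<\infty$. For every $\varepsilon>0$ there is $\eta>0$ such that, for large
$N$,
$$
q_t(n,\tau_jn)\ge e^{-N(I(Q)+\varepsilon)}\qquad\text{for all }n\in B_0(\eta)\,.
$$
\end{lem}
\proof Let $\pi(x,y)$ be the law of $(X_0,X_t)$, and let $Q^{xy}$ be $Q$
conditioned on these endpoints. The conditional entropy
$h_c=\sum\pi(x,y)\log(u_x^2/\pi(x,y))$ is at most the Shannon entropy of $u^2$,
which is finite since $u\le\beta$. One has
\begin{equation}
\label{eq.chain}
\sum_{x,y}\pi(x,y)\,\Ent(Q^{xy}|\pz_x)=h^+(Q)+h_c\,.
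\end{equation}
Take $R$ large and put $\xi=e^{-\kappa R}$. The pairs with $|x|,|y|\le R$ have
$\pi$-mass at least $1-\xi$. For these pairs put
$N_{xy}=\lfloor(1-\xi)N\pi(x,y)\rfloor$. Choose $\eta$ so small that every
$n\in B_0(\eta)$ has $n_x\ge(1-\xi)Nu_x^2$ for $|x|\le R+|j|$.

Label the particles of $n$ and assign their destinations as follows. First
send $N_{xy}$ particles from $x$ to $y$. Both $n$ and $\tau_jn$ have enough
particles for this, and at most $3\xi N$ particles remain when $N$ is large.
Send the remaining particles with $|x|>R+|j|$ to $x+j$. Match the others
arbitrarily with the places of $\tau_jn$ which are still free. Every remaining
particle then moves by at most $2R+3|j|$.

Let the particles move independently, with the laws $Q^{xy}$ for the first
group and along random walk bridges for the rest. We use this law in the
entropy inequality, to bound the contribution of these labelled destinations
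to the expectation in \eqref{eq.FK}. By \eqref{eq.chain} and \eqref{eq.pt}, its
relative entropy is at most $N(h^+(Q)+h_c+C\xi R^2)$. Under it, the mean of
$n(s)/N$ is within $C\xi$ of $Q_s$ in $\ell^1$. By convexity the mean of $V_s$
is at least $\frac g2N(\|Q_s\|^2-C\xi)$.

Permuting the destinations among the particles of the first group which start
at the same site produces $\prod_x\big((\sum_yN_{xy})!/\prod_yN_{xy}!\big)$
disjoint events with equal contributions. By Stirling's formula and Fatou's
lemma, this number exceeds $e^{N(h_c-\varepsilon/2)}$ when $R$ and then $N$ are
large. Since $E_N(0)=Ne_g+o(N)$ and $\xi R^2\to0$, the claim follows.
\fin

\noindent\textbf{Proof of Theorem~\ref{th.exp}.} Take $Q$, $j\ne0$,
$\varepsilon$ and $\eta$ as in Lemma~\ref{le.lddown}, and choose $k$ with
$\cos k\cdot j=-1$. By \eqref{eq.gap} and Theorem~\ref{th.band}, the
eigenfunction $\Psi_k$ has at least half of its mass in $B_0(\eta)$ for large
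$N$. Lemma~\ref{le.down} gives $tW_N\ge e^{-N(I(Q)+\varepsilon)}$. Hence
$\liminf N^{-1}\log W_N\ge-S$. Comparison with Theorem~\ref{th.band} shows that
$S>0$.

For the opposite bound fix $\varepsilon>0$. By Lemma~\ref{le.lsc} we can choose
$\eta$ with $S(3\eta)\ge S-\varepsilon$. Put $t_*=S/\delta$, with the $\delta$
of \eqref{eq.gap}, and write
$$
(H_A-E_N(0))^{-1}=\int_0^\infty e^{-t(H_A-E_N(0))}\,dt\,.
$$
The part $t>t_*$ has norm at most $e^{-NS}$. For $t\le t_*$, the kernel of
$e^{-tH_A}$ is nonnegative and bounded by that of $e^{-tH_N}$. The operator
$H_{AB}$ has norm at most $CN$, and it maps functions supported in $B_j(\eta)$
to functions supported in $B_j(2\eta)$. So Lemma~\ref{le.ldup} gives
$\|T_j(E_N(0))\|\le e^{-N(S-2\varepsilon)}$ for all $j\ne0$ and large $N$. In
\eqref{eq.up}, we use Lemma~\ref{le.T} when $c|j|>S$, and the last bound for the
finitely many other $j$. We get $\limsup N^{-1}\log W_N\le-S+2\varepsilon$.
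\fin

\appendix
\section{Uniqueness at strong coupling}
We verify the assumption of Section~\ref{se.exp} in an explicit range, which is
not meant to be optimal.
\begin{lem}
\label{le.unique}
If $g\ge13d$, then $\M'$ has exactly one element.
\end{lem}
\proof Let $u\in\M'$ and $s=1-u_0^2$. The trial vector supported on one site
gives $-\frac g2u_0^2\le e_g\le2d-\frac g2$. Hence $gs\le4d$ and
$\omega\ge g-4d$. Multiply \eqref{eq.EL} by $u_x$ and sum over $x\ne0$. This
gives $(\omega-gs)s\le\sqrt{2ds}$, and therefore
$$
s\le s_*=\frac{2d}{(g-8d)^2}\le\frac2{25}\,.
$$
The operator $L=-\Delta+\omega-gu^2$ annihilates $u$, and its form is at least
$g-8d$ on the unit vectors which vanish at $0$. By the min-max principle,
$L\ge g-8d$ on $u^\perp$.

Let $w\in\M'$. A direct computation shows that
$$
0=\E(w)-\E(u)=\la w,Lw\ra-\frac g2\sum_x(w_x^2-u_x^2)^2\,.
$$
Since $\la u,w\ra\ge1-s_*$, we have
$\la w,Lw\ra\ge(g-8d)(1-s_*/2)\|w-u\|^2$. Since the two masses are equal,
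$$
\sum_x(w_x^2-u_x^2)^2\le2\Big(\sum_{x\ne0}|w_x^2-u_x^2|\Big)^2\le8s_*\|w-u\|^2\,.
$$
Finally $(g-8d)(1-s_*/2)\ge120/25$, whereas $4gs_*\le104/25$. Hence $w=u$.
\fin

\end{document}
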